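\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Tor{\mathrm{Tor}}
\def\Len{\mathrm{Len}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\la{\lambda}

\begin{document}
\title{The functors $\pi_4$ and $\pi_5$ of suspended classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine $\pi_4(\Sigma K(A,1))$ and $\pi_5(\Sigma K(A,1))$ as functors on
all abelian groups, with no extension problem left open. The main step is a
presentation of the third and fourth stable homotopy groups of $K(A,1)$ by
framed tori and lens spaces. This completes, and in two places corrects, the
results of Mikhailov and Wu. We also express $\pi_4(\Sigma K(G,1))$ through
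stable homotopy for every group $G$, and describe the functor
$\pi_n(\Sigma K(A,1))$ localized at an odd prime $p$ for all $n<2p$.
\end{abstract}
\maketitle

\section{Introduction}

The homology of $\Sigma K(G,1)$ is that of the group $G$, shifted by one. Its
homotopy groups are much harder to read off from $G$: for $G=\Z$ they are those
of $S^2$. Brown and Loday \cite{BL} described $\pi_3$ by the non-abelian tensor
square, which gives $A\otimes A$ for an abelian group $A$. Mikhailov and Wu
\cite{MW} studied the next two groups. They exhibited $\pi_4(\Sigma K(A,1))$ as
an extension with quotient $\Tor(A,A)$, and found the abstract group for finitely
generated $A$. For $\pi_5$ they gave a procedure which computes the abstract group
for finitely generated $A$, and left open the existence of a canonical functorial
short exact sequence.

Our aim is to determine both functors completely. Write $K_A=K(A,1)$ and
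${}_nA=\{a\in A\mid na=0\}$. For abelian groups $A,B$, let $T(A,B)$ be the
abelian group generated by symbols $[a,a';b]$, $[a;b,b']$ (for $a,a'\in A$,
$b,b'\in B$) and $\tau_n(a,b)$ (for $n\ge1$, $a\in{}_nA$, $b\in{}_nB$), with the
following relations.
\begin{enumerate}
\item[(T1)] The brackets are trilinear, $[a,a';b]=-[a',a;b]$,
$[a;b,b']=-[a;b',b]$, and $[a,a;b]=[a;b,b]$.
\item[(T2)] $\tau_n(a+a',b)=\tau_n(a,b)+\tau_n(a',b)+\binom n2[a,a';b]$,\\
$\tau_n(a,b+b')=\tau_n(a,b)+\tau_n(a,b')+\binom n2[a;b,b']$.
\item[(T3)] $\tau_{mn}(a,b)=\tau_n(ma,b)+\binom m2\binom n2[a,a;b]$ if
$mna=0$, $nb=0$,\\
$\tau_{mn}(a,b)=\tau_n(a,mb)+\binom m2\binom n2[a,a;b]$ if $na=0$, $mnb=0$.
\end{enumerate}

\begin{theorem}[Theorem \ref{pi4}]\label{A}
For every abelian group $A$ there is a natural isomorphism
$\pi_4(\Sigma K(A,1))\cong T(A,A)$.
\end{theorem}

Deleting the brackets leaves the Eilenberg--Mac Lane presentation of $\Tor$
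\cite[\S11]{EM}. The kernel of $T(A,A)\to\Tor(A,A)$ is an extension of
$(\Lambda^2A\otimes A)^{\oplus2}$ by $A\otimes A\otimes\Z/2$. Contrary to
\cite[Theorem 1.1]{MW}, it is not naturally their direct sum (Remark
\ref{nonsplit}). The abstract formula of \cite[Theorem 1.2]{MW}, on the other
hand, holds without finite generation.

\begin{theorem}[Theorem \ref{abstract}]\label{B}
Every abelian group can be written as $A=A_2\oplus A'$ with $2A_2=0$ and
${}_2A'\subseteq2A'$. For any such decomposition,
\begin{align*}
\pi_4(\Sigma K(A,1))\cong{}&\tfrac12(A_2\otimes A_2)\oplus(A_2\otimes A')^{\oplus2}
\oplus(A'\otimes A'\otimes\Z/2)\\
&\oplus(\Lambda^2A\otimes A)^{\oplus2}\oplus\Tor(A_2,A')^{\oplus2}\oplus\Tor(A',A'),
\end{align*}
where $\frac12(A_2\otimes A_2)$ is the free $\Z/4$-module on a basis of
$A_2\otimes A_2$.
\end{theorem}

To describe $\pi_5$ we need two more functors. For a function $\la$ put
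$\la(a|b)=\la(a+b)-\la(a)-\la(b)$ and $\la(a|b|c)=\la(a+b|c)-\la(a|c)-\la(b|c)$.
Let $P_3(A)$ be generated by \emph{monomials} $abc$ (for $a,b,c\in A$) and
symbols $\la_n(a)$ (for $n\ge1$, $a\in{}_nA$), with the following relations.
\begin{enumerate}
\item[(P1)] $abc$ is trilinear, $abc=-bac=-acb$, and $aab=abb$.
\item[(P2)] $\la_n(-a)=\la_n(a)$ and $\la_n(a|b|c)=\binom n2abc$ for
$a,b,c\in{}_nA$.
\item[(P3)] $\la_{mn}(a)=m\la_n(a)$ if $na=0$.
\item[(P4)] $\la_n(ma)=m(mn-n+1)\la_{mn}(a)+\binom m2\binom{n+1}2a^3$ if $mna=0$.
\item[(P5)] $\la_n(ma|b)=\la_{mn}(a|b)+\binom m2\binom n2a^2b$ if $mna=nb=0$.
\end{enumerate}
In $(P_3(A)\otimes A)\oplus(A\otimes\Z/24)$ write $xa$ for $x\otimes a$ and
$\nu a$ for $a\otimes1$. Let $P_4(A)$ be the quotient of this group by
\begin{enumerate}
\item[(Q1)] $abcd=-abdc$ and $a^4=12\nu a$;
\item[(Q2)] $\la_n(a)b+\la_n(b)c+\la_n(c)a=0$ for $a,b,c\in{}_nA$ with $a+b+c=0$.
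\end{enumerate}

\begin{theorem}[Theorems \ref{st3} and \ref{st4}]\label{C}
For every abelian group $A$ there are natural isomorphisms
$\pi_3^s(K_A)\cong P_3(A)$ and $\pi_4^s(K_A)\cong P_4(A)$.
\end{theorem}

Let $P_4(A|B)$ be the kernel of $P_4(A\oplus B)\to P_4(A)\oplus P_4(B)$. Define a
map $\rho$ from $P_4(A|B)$ to the symmetric square $S^2(A\otimes B)$ by the
following values on generators; it is part of the next theorem that $\rho$ is
well defined.
\begin{equation}\label{rho}
\begin{aligned}
&\rho(aa'a''b)=\rho(abb'b'')=0,\\
&\rho(aa'bb')=(a\otimes b)(a'\otimes b')-(a\otimes b')(a'\otimes b),\\
&\rho(\la_n(a)b)=\tbinom n2(a\otimes b)^2,\qquad
 \rho(\la_n(b)a)=\tbinom n2(a\otimes b)^2,\\
&\rho(\la_n(a|b)a')=\tbinom n2(a\otimes b)(a'\otimes b),\\
&\rho(\la_n(a|b)b')=\tbinom n2(a\otimes b)(a\otimes b').
\end{aligned}
\end{equation}

\begin{theorem}[Theorem \ref{pi5}]\label{D}
For every abelian group $A$, the group $\pi_5(\Sigma K(A,1))$ is naturally
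isomorphic to the pullback of
\[
P_4(A|A)\xrightarrow{\ \rho\ }S^2(A\otimes A)\longleftarrow(A\otimes A)^{\otimes2}.
\]
In particular there is a natural short exact sequence
\[
0\to\Lambda^2(A\otimes A)\to\pi_5(\Sigma K(A,1))\to P_4(A|A)\to0.
\]
\end{theorem}

For finitely generated $A$ this gives a closed formula (Corollary \ref{closed}).
We obtain two further results. Theorem \ref{allG} identifies
$\pi_4(\Sigma K(G,1))$, for any group $G$, with an explicit subgroup of
$\pi_3^s(K(G\times G_{ab},1))$. Theorem \ref{tame} describes
$\pi_n(\Sigma K(A,1))_{(p)}$ naturally for odd $p$ and all $n<2p$. We do not
determine $\pi_6$ at the primes $2$ and $3$, and for non-abelian $G$ we give a
reduction to stable homotopy rather than a presentation.

The closest earlier functorial result is that of Mikhailov \cite{M}, who
described $\pi_3^s(K_A)$ and $\pi_4^s(K_A)$ for \emph{free} abelian $A$. Our
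symbols $\la_n$ refine the Eilenberg--Mac Lane generators of $H_3(A)/\Lambda^3A$
\cite{EM,Br}. The reduction by the Hopf fibration comes from \cite{MW}, as do
most of the abstract groups for cyclic $A$, which we recompute. Romero and Rubio
\cite{RR} treated particular finite groups by computer. In our range, stable
homotopy is close to spin bordism. Brumfiel and Morgan \cite{BM} gave a cochain
model for the dual of the third spin bordism group of any space, and the spin
bordism groups of several finite abelian groups are computed in \cite{G}.
Constraints shaped like \eqref{two} and \eqref{jac} below were found on physical
grounds in \cite{CTW}.

Section 2 constructs the generators and an invariant which detects them.
Sections 3 and 4 treat $\pi_4$ and $\pi_5$. Section 5 deals with arbitrary groups
and with large primes. Numbered references to \cite{MW} follow the arXiv version.

\section{Cross-effects and Framed Torus Bundles}

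\subsection{Cross-effects}\label{cross}
Let $\Phi$ be a functor on abelian groups with $\Phi(0)=0$. Then
$\Phi(\bigoplus C_i)$, for a finite sum, is the direct sum of the cross-effects
$\Phi(C_{i_1}|\dots|C_{i_k})$, $i_1<\dots<i_k$. This summand consists of the
elements which come from $C_{i_1}\oplus\dots\oplus C_{i_k}$ and vanish when any
one of these $k$ groups is projected away. For $\Phi(A)=\pi_n^s(K_A)$, the stable
splitting of a product gives
\[
\Phi(C_1|\dots|C_k)=\pi_n^s(K_1\wedge\dots\wedge K_k),\qquad K_i=K_{C_i}.
\]
All our functors commute with filtered colimits. So a natural transformation is
an isomorphism if it is one on the cross-effects of cyclic groups of infinite or
prime power order. From now on $C_i$ denotes such a group, $e_i$ a generator, and
$q_i\le\infty$ its order.

\subsection{Standard facts}\label{facts}
The Hopf fibration gives natural isomorphisms \cite[Lemma 3.1]{MW}
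\begin{equation}\label{hopf}
\pi_n(\Sigma K_A)\cong\pi_n(\Sigma K_A\wedge K_A),\qquad n\ge3.
\end{equation}
For a $(d-1)$-connected space $Y$ there is Whitehead's exact sequence
\begin{equation}\label{wh}
H_{d+2}(Y)\to H_d(Y)\otimes\Z/2\xrightarrow{\ \eta\ }\pi^s_{d+1}(Y)\to H_{d+1}(Y)\to0,
\end{equation}
whose first map is dual to $Sq^2$. In the Atiyah--Hirzebruch spectral sequence
for $\pi_*^s$, the differentials $d^2$ from the two bottom rows are likewise dual
to $Sq^2$.

For the generator $u\in H^1(\Z/n;\Z/n)$ one has $u^2=\binom n2\beta u$, where
$\beta$ is the Bockstein. Hence $u^3$ takes the value $\binom n2$ on a generator
of $H_3(\Z/n)$. For even $n$, the operation $Sq^2$ is nonzero on
$H^2(\Z/n;\Z/2)$ and on $H^3(\Z/n;\Z/2)$.

Addition in $A$ makes the framed bordism $\pi_*^s(K_{A+})$ a graded commutative
algebra over $\pi_*^s$. We identify $A$ with $\pi_1^s(K_A)$. The circle with its
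invariant framing, mapped to $K_A$ by $a$, represents $a+\eta$. A shear of the
torus gives $(a+\eta)^2=(a+\eta)\eta$, that is, $a^2=\eta a$. Since
$\eta^3=12\nu$, the relations (P1) and (Q1) hold in this algebra.

Let $\iota$ be the generator of $\Z/2$. Then $\iota^3\ne0$ in
$\pi_3^s(K_{\Z/2})$, since the Kahn--Priddy map sends $\iota^3=\eta^2\iota$ to
$\eta^3$.

\subsection{Torus bundles}
Let $F$ be an oriented lattice of rank $k$ and $\phi\colon F\to A$ a
homomorphism. For $r\in\ker\phi$, let $E_r\to S^2$ be the principal
$(F\otimes\mathbb R)/F$-bundle with Chern class $r$. Since
$\pi_1(E_r)=F/\langle r\rangle$, the homomorphism $\phi$ gives a map
$E_r\to K_A$. Frame $E_r$ stably by the bounding framing of $S^2$, followed by an
oriented basis of $F$ along the fibres. The choice of basis is immaterial because
$GL_k^+(\mathbb R)$ is connected.

\begin{lemma}\label{transfer}
The class $[E_r]\in\pi^s_{k+2}(K_{A+})$ is additive in $r$, and $\eta[E_r]=0$.
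\end{lemma}
\begin{proof}
Put $R=\ker\phi$ and $X=K(R,2)$. The inclusion $R\subseteq F$ classifies a torus
bundle over $X$, whose total space has fundamental group $F/R$ and so maps to
$K_A$. Pulling this bundle back to framed manifolds defines a $\pi_*^s$-linear
transfer $\pi_*^s(X_+)\to\pi^s_{*+k}(K_{A+})$. It sends $r\in R=\pi_2^s(X)$ to
$[E_r]$. Finally $\eta r=0$, because $r\colon S^2\to X$ extends over $\CP^2$.
\end{proof}

Take $F=\Z$, $\phi(1)=a\in{}_nA$ and $r=n$. Then $E_n$ is the lens space
$\Len(n)$, the $3$-skeleton of $K_{\Z/n}$. Define $\la_n(a)\in\pi_3^s(K_A)$ as the
reduced part of its class:
\[
[E_n]=\la_n(a)+[\Len(n)],\qquad[\Len(n)]\in\pi_3^s.
\]

\begin{lemma}\label{geom}
These classes satisfy \textup{(P3)} and \textup{(Q2)}.
\end{lemma}
\begin{proof}
Lemma \ref{transfer} gives (P3), and also $[\Len(n)]=n[\Len(1)]$. For (Q2), let
$F$ have the oriented basis $x,y$, and put $\phi(x)=a$, $\phi(y)=b$, $z=-x-y$.
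For any oriented basis $(u,v)$ of $F$ we have $E_{nu}=\Len(n)\times S^1$ as
framed manifolds. Therefore
\[
[E_{nu}]=\bigl(\la_n(\phi u)+[\Len(n)]\bigr)(\phi v+\eta)=\la_n(\phi u)\,\phi v,
\]
since $\eta$ kills the first factor and $n\,\phi v=0$. The bases $(x,y)$, $(y,z)$,
$(z,x)$ are oriented and $nx+ny+nz=0$. Additivity now gives (Q2).
\end{proof}

\subsection{A quadratic invariant}
The next invariant is the classical quadratic refinement of the linking form of a
spin $3$-manifold (see \cite{KT}). We recall it in the form we need.

\begin{lemma}\label{psi}
For every $\chi\colon A\to\Q/\Z$ there is a homomorphism
$\psi_\chi\colon\pi_3^s(K_A)\to\Q/\Z$ which kills monomials and satisfies
$\psi_\chi(\la_n(a))=n(x^2-x)/2$, where $x\in\Q$ is any lift of $\chi(a)$.
\end{lemma}
\begin{proof}
Let $M$ be a closed framed $3$-manifold mapped to $K_A$. The Bockstein of $\chi$
gives a torsion class $\kappa_M\in H^2(M)$. Choose a compact oriented $N$ with
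$\partial N=M$, an extension $\kappa\in H^2(N)$ of $\kappa_M$, and an integral
lift $\omega\in H^2(N,M)$ of the relative class $w_2(N,M)$. Such data exist
because $\Omega_3^{\rm Spin}(\CP^\infty)=0$. Lift $\kappa$ to
$\tilde\kappa\in H^2(N,M;\Q)$ and put
\[
\psi_\chi(M)=\tfrac12\langle\kappa\tilde\kappa-\kappa\omega,[N,M]\rangle\bmod\Z.
\]
This does not depend on the lift, since $\kappa_M$ is torsion. Two choices of data
glue to a closed manifold on which $\omega$ is characteristic, so the two values
differ by an integer. If $M$ bounds over $K_A$ we can take $\kappa$ torsion and
$\omega=0$, so $\psi_\chi$ is a bordism invariant. It vanishes when $\kappa_M=0$,
in particular on tori, and hence on monomials.

For $M=\Len(n)$ take the disc bundle $N$, with Thom class $U$. The framing is
non-bounding on a fibre circle, so we can take $\omega=U$. Let $u$ generate
$H^2(N)$. Then $U$ maps to $nu$, and we can take $\kappa=\pm ku$ with
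$k=nx\in\Z$. The value is $\pm\frac12(k^2/n-k)$, with a sign independent of $n$.
We change the sign of $\psi_\chi$ if necessary.
\end{proof}

\section{On the Group $\pi_4(\Sigma K(A,1))$}

\subsection{The third stable homotopy group}

\begin{lemma}\label{detect}
Let $n\mid N$, let $e,f$ generate $\Z/N$, $\Z/n$, and put $\chi(e)=1/N$,
$\chi(f)=1/n$.
\begin{enumerate}
\item $\pi_3^s(K_{\Z/N})$ is generated by $\la_N(e)$ and $e^3$. Its order is $N$
for odd $N$ and $4N$ for even $N$.
\item $\pi_3^s(K_{\Z/N}\wedge K_{\Z/n})$ is generated by $\la_N(e|f)$ and $e^2f$.
Its order is $n$ for odd $n$ and $2n$ for even $n$.
\end{enumerate}
In the odd cases $\psi_\chi$ is injective. In the even cases an element is zero
if it is killed both by $\psi_\chi$ and by the map to $\pi_3^s(K_{\Z/2})$ induced
by $e,f\mapsto\iota$.
\end{lemma}
\begin{proof}
The Atiyah--Hirzebruch spectral sequence shows that the stated orders are upper
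bounds. The value $\psi_\chi(\la_N(e))=(1-N)/2N$ has order $N$ for odd $N$ and
$2N$ for even $N$. Also $\psi_\chi(\la_N(e|f))=1/n$. In the even cases $e^3$ and
$e^2f$ lie in $\ker\psi_\chi$ and map to $\iota^3\neq0$. So the bounds are
attained and the kernels are as claimed.
\end{proof}

We record some formal consequences of (P1) and (P2). Taking $a=b=c=0$ gives
$\la_n(0)=0$. Expanding $\la_n(a|a|{-a})$, and inducting on $k$, we get
\begin{equation}\label{formal}
\la_n(a|a)=2\la_n(a)+\tbinom n2a^3,\qquad
\la_n(ka|b)=k\la_n(a|b)+\tbinom k2\tbinom n2a^2b.
\end{equation}
With $k=n$ and $b=a$ these give
\begin{equation}\label{order}
2n\la_n(a)=\tbinom n2a^3.
\end{equation}

\begin{theorem}\label{st3}
The classes of Section 2 define a natural isomorphism $P_3(A)\to\pi_3^s(K_A)$.
\end{theorem}
\begin{proof}
\emph{The relations.} We have proved (P1) and (P3). By naturality, it suffices to
check each remaining relation in its universal example.

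The identity $\la_n(-a)=\la_n(a)$ follows from Lemma \ref{detect}(1). For
$A=(\Z/n)^3$, the element $\la_n(a|b|c)$ lies in
$\pi_3^s(K_{\Z/n}^{\wedge3})=H_3(K_{\Z/n}^{\wedge3})=\Z/n\cdot abc$. Its
coefficient is $\pm\langle u^3,[\Len(n)]\rangle=\binom n2$. This proves (P2). In
particular, for $A=\Z/2$ we have
\[
4\la_2(\iota)=\iota^3,\quad 8\la_2(\iota)=0,\quad
\la_2(\iota|\iota)=-2\la_2(\iota),\quad\la_{2k}(\iota)=k\la_2(\iota).
\]

For (P4) put $N=mn$ and $a=e$. The values of $\psi_\chi$ on the two sides are
$(1-n)/2n$ and $(N-n+1)(1-N)/2n$, which differ by the integer $n\binom m2$. If $N$
is even we must also compare the images for $\Z/2$. This is the congruence
\[
m(N-n+1)\frac N2+4\binom m2\binom{n+1}2\equiv
\begin{cases}n/2,&m\text{ odd},\\0,&m\text{ even}\end{cases}\pmod 8.
\]
For odd $m$ the first term is congruent to $n/2+(m-1)n^2/2$. For $m=2k$ it equals
$2k^2n(1+(2k-1)n)$, which is congruent to $0$ for even $k$ and to $2n(n+1)$ for
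odd $k$. The congruence follows in each case.

For (P5) put $a=e$, $b=f$. Both sides have $\psi_\chi=1/n$. If $n$ is even, then
$\la_n(m\iota|\iota)-\la_N(\iota|\iota)$ equals $(m-1)n\la_2(\iota)$ for odd $m$
and $mn\la_2(\iota)$ for even $m$. In both cases this is
$\binom m2\binom n2\iota^3$, so Lemma \ref{detect}(2) applies.

\emph{Bijectivity.} Let $A=\bigoplus C_i$ be finitely generated, and work in
$P_3(A)$ modulo monomials. There $\la_n(a|b)$ is bilinear and, by (P5), satisfies
the defining relations of $\Tor$. Also $\la_n(ka)\equiv k^2\la_n(a)$. A torsion
element of $C_i$ of order $d>1$ has the form $(q_i/d)ke_i$. So (P3) and (P4)
reduce $\la_n$ of it to a multiple of $\la_{q_i}(e_i)$. This last element is
killed by $q_i^2$ and by $2q_i$. We obtain the following generators of the
cross-effects.

The group $P_3(C_1)$ is generated by $e_1^3$ and, if $q_1<\infty$, by
$\la_{q_1}(e_1)$. Its order is at most $2$, $q_1$ or $4q_1$ according as $q_1$ is
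infinite, odd or even.

The group $P_3(C_1|C_2)$ contains $e_1^2e_2$, which generates a quotient of
$C_1\otimes C_2\otimes\Z/2$. Modulo this element it is a quotient of
$\Tor(C_1,C_2)$, generated by $\la_{q_2}(e_1|e_2)$ if $q_1\mid q_2<\infty$.

The group $P_3(C_1|C_2|C_3)$ is a quotient of $C_1\otimes C_2\otimes C_3$,
generated by $e_1e_2e_3$. The higher cross-effects vanish.

In each case the generators also generate the topological group, and that group
attains the bound. For three or more factors this is the Hurewicz theorem. For
one factor, or two factors of the same prime, it is Lemma \ref{detect} in the
finite case. For two different primes both groups vanish. If a factor is $\Z$, we
use $\pi_3^s(S^1)=\Z/2$ and $\pi_3^s(K_1\wedge S^1)=\pi_2^s(K_1)=C_1\otimes\Z/2$;
the last equality follows from \eqref{wh} and $\iota^3\ne0$. By \S\ref{cross} the
proof is complete.
\end{proof}

Together with \eqref{formal} and \eqref{order}, the proof gives
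\begin{equation}\label{values}
\begin{aligned}
&P_3(\Z)=\Z/2,&&P_3(\Z/q)=\Z/q\quad(q\text{ odd}),\\
&P_3(\Z/2)=\Z/8,&&P_3(\Z/q)=\Z/2q\oplus\Z/2\quad(q=2^r\ge4),
\end{aligned}
\end{equation}
\begin{equation}\label{values2}
P_3(C_1|C_2)\cong\begin{cases}\Z/4,&q_1=q_2=2,\\
\Tor(C_1,C_2)\oplus(C_1\otimes C_2\otimes\Z/2),&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The presentation}
Let $D(A,B)$ be the group generated by the brackets, subject to (T1) only.

\begin{theorem}\label{pi4}
There is a natural isomorphism $T(A,B)\cong\pi_4(\Sigma K_A\wedge K_B)$, and a
natural exact sequence
\[
0\to D(A,B)\to T(A,B)\to\Tor(A,B)\to0.
\]
In particular $\pi_4(\Sigma K_A)\cong T(A,A)$.
\end{theorem}
\begin{proof}
The space $\Sigma K_A\wedge K_B$ is $2$-connected, so its $\pi_4$ equals
$\pi_3^s(K_A\wedge K_B)=P_3(A|B)$. By (P1), (P2) and (P5), the assignments
\[
[a,a';b]\mapsto aa'b,\qquad[a;b,b']\mapsto abb',\qquad\tau_n(a,b)\mapsto\la_n(a|b)
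\]
define a homomorphism $T(A,B)\to P_3(A|B)$. We may assume that $A=\bigoplus C_i$
and $B=\bigoplus C_j'$ are finitely generated. The homomorphism is onto, by the
list of generators in the proof of Theorem \ref{st3}.

The group $D(A,B)$ is generated by the $[e_i,e_k;e_j']$ with $i\le k$ and the
$[e_i;e'_j,e'_l]$ with $j<l$. By (T1), each generates a quotient of
$C_i\otimes C_j'\otimes\Z/2$ (if $i=k$) or of the relevant triple tensor product.
Their images lie in distinct cross-effects and generate exactly these groups.
Hence $D(A,B)$ injects into $P_3(A|B)$, with cokernel of order $|\Tor(A,B)|$. The
cokernel of $D(A,B)\to T(A,B)$ is $\Tor(A,B)$ by \cite[\S11]{EM}. This proves the
first two assertions, and \eqref{hopf} gives the third.
\end{proof}

\subsection{Applications}
There is a natural exact sequence
\begin{equation}\label{Dseq}
0\to A\otimes A\otimes\Z/2\to D(A,A)\to(\Lambda^2A\otimes A)^{\oplus2}\to0,
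\end{equation}
whose first map is $a\otimes b\mapsto[a,a;b]$. To see that this map is injective,
choose a basis of $A/2A$ and let $a*a'\in A/2A$ be the coordinatewise product.
Then
\[
r[a,a';b]=(a*a')\otimes b,\qquad r[a;b,b']=a\otimes(b*b')
\]
defines a retraction $r$.

\begin{remark}\label{nonsplit}
No natural isomorphism identifies $D(A,A)$ with the sum of the outer terms of
\eqref{Dseq}, even for free $A$, where $D(A,A)=\pi_4(\Sigma K_A)$. Indeed,
$D(A,A)$ is a natural quotient of two copies of $A^{\otimes3}$. A natural
transformation $A^{\otimes3}\to A\otimes A\otimes\Z/2$ is determined by the image
of $e_1\otimes e_2\otimes e_3$ for $A=\Z^3$. This image lies in the third
cross-effect of a quadratic functor, so it is zero. Thus the sequence of
\cite[Theorem 1.1]{MW} exists for each $A$, but cannot be natural.
\end{remark}

\begin{theorem}\label{abstract}
The formula of Theorem \ref{B} holds for every abelian group $A$.
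\end{theorem}
\begin{proof}
Let $A_2$ be a complement to ${}_2A\cap2A$ in ${}_2A$. It embeds in the vector
space $A/2A$, so it is a retract of $A$. The kernel $A'$ of a retraction satisfies
${}_2A'\subseteq2A'$.

By \eqref{wh}, the quotient of $T(A,A)$ by $E=A\otimes A\otimes\Z/2$ is
$H_3(K_A\wedge K_A)$. Since the K\"unneth sequence splits, the second map in
\eqref{Dseq} extends to $T(A,A)$. It is an isomorphism on $\ker r$. Hence
$T(A,A)\cong(\Lambda^2A\otimes A)^{\oplus2}\oplus Q$, where $Q=T(A,A)/\ker r$ is
an extension of $\Tor(A,A)$ by $E$.

As $2E=0$, this extension is classified by the homomorphism ${}_2\Tor(A,A)\to E$
which lifts an element and doubles it. The group
${}_2\Tor(A,A)=\Tor({}_2A,{}_2A)$ is generated by the classes of the
$\tau_2(a,b)$, and (T2) gives $2\tau_2(a,b)=[a,a;b]$. So the classifying
homomorphism sends $\tau_2(a,b)$ to $a\otimes b\otimes1$. It maps $\Tor(A_2,A_2)$
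isomorphically onto $A_2\otimes A_2$. It vanishes on the $2$-torsion of the other
three summands of $\Tor(A,A)$, because ${}_2A'\subseteq2A'$. The formula follows.
\end{proof}

\section{On the Group $\pi_5(\Sigma K(A,1))$}

\subsection{The fourth stable homotopy group}
Taking $b=0$ in (Q2) gives $\la_n(a)a=0$. Substituting $c=-a-b$ then gives
\begin{equation}\label{two}
\la_n(a|b)a=-\la_n(a)b,\qquad a,b\in{}_nA.
\end{equation}
Replacing $a$ by $a+c$ here, we find that, modulo monomials,
\begin{equation}\label{jac}
\la_n(a|b)c+\la_n(a|c)b+\la_n(b|c)a\equiv0,\qquad a,b,c\in{}_nA.
\end{equation}

\begin{theorem}\label{st4}
Multiplication defines a natural isomorphism $P_4(A)\to\pi_4^s(K_A)$. If
$q_1\le q_2\le q_3\le\infty$, then
\begin{align}
P_4(C_1|C_2)&\cong(P_3(C_1)\otimes C_2)\oplus\Tor(C_1,C_2),\label{t2}\\
P_4(C_1|C_2|C_3)&\cong(P_3(C_1|C_2)\otimes C_3)\oplus(\Tor(C_1,C_3)\otimes C_2).
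\label{t3}
\end{align}
\end{theorem}
\begin{proof}
The relations hold by \S\ref{facts} and Lemma \ref{geom}. We compare the
cross-effects on $C_1,\dots,C_k$, where $q_1\le\dots\le q_k$. For $k\ge2$, the
group $P_4(C_1|\dots|C_k)$ is generated by the products $xe_j$, where $x$ lies in
the cross-effect of $P_3$ on all the $C_i$, or on all except $C_j$.

\medskip\noindent\textbf{Case I.} $k=1$.
The group $P_4(C_1)$ is generated by $\nu e_1$, since $\la_n(a)a=0$. We must show
that $\pi_4^s(K_1)=C_1\otimes\Z/24$. This is clear for $C_1=\Z$. For finite $C_1$
consider the Atiyah--Hirzebruch spectral sequence. We have $E^2_{4,0}=0$.

The row $E^2_{*,2}$, the row $E^2_{*,1}$ and all $d^2$ vanish for odd $q_1$. For
even $q_1$, the terms $E^2_{3,1}$ and $E^2_{2,2}$ are killed by $d^2$ from
$E^2_{5,0}$ and $E^2_{4,1}$, by \S\ref{facts}. In total degree $5$ this leaves
$E^2_{3,2}$ and $2H_5(K_1)$. The first consists of permanent cycles, because
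$\la_{q_1}(e_1)$ represents a generator of $H_3$. So does the second. Indeed,
twice the generator of $H_4(\CP^\infty)$ is stably spherical, and the transfer in
the proof of Lemma \ref{transfer} sends that generator to a generator of
$H_5(K_1)$. Thus $E^2_{1,3}=C_1\otimes\Z/24$ survives, and is the only term left
in total degree $4$.

\medskip\noindent\textbf{Case II.} $k\ge2$ and $C_k=\Z$.
A cross-effect of $P_3$ involving $C_k$ is generated by a monomial. By (P1) and
(Q1), a monomial of degree four involving all the $e_i$ can be rewritten so that
$e_k$ occurs only in the last place. So multiplication by $e_k$ maps
$P_3(C_1|\dots|C_{k-1})$ onto $P_4(C_1|\dots|C_k)$. Its composite with the map to
$\pi_4^s$ is the suspension isomorphism. Hence both maps are isomorphisms.

\medskip
If two of the $q_i$ are powers of different primes, then each generator is killed
by powers of both primes, and both cross-effects vanish. So from now on all $q_i$
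are powers of one prime $p$.

\medskip\noindent\textbf{Case III.} $k=2$.
All monomials are multiples of $e_1^3e_2$. Relation \eqref{two} with $n=q_2$
eliminates $\la_{q_2}(e_1|e_2)e_1$ and $\la_{q_2}(e_1|e_2)e_2$. So there is an
epimorphism
\[
(P_3(C_1)\otimes C_2)\oplus C_1\to P_4(C_1|C_2),
\]
given by multiplication on the first summand and by
$e_1\mapsto\la_{q_2}(e_2)e_1$ on the second. We show that its composite with the
map to $\pi_4^s(K_1\wedge K_2)$ is an isomorphism. For odd $p$ this group is
$H_4(K_1\wedge K_2)$, and the K\"unneth formula applies.

Let $p=2$, and let $M=S^1\cup_{q_2}e^2$ be the $2$-skeleton of $K_2$. Stably, the
class $\la_{q_2}(e_2)$ splits the $3$-skeleton as $M\vee S^3$. The $4$-cell is
attached by $(\theta,\pm q_2)$, where $\theta\in\pi_3^s(M)$ projects to $\eta$ on
the top cell of $M$, since $Sq^2\neq0$ on $H^2(K_2;\Z/2)$. As $q_2e_1=0$, we get
\[
\pi_4^s(K_1\wedge K_2)=\pi_4^s(K_1\wedge M)/\langle e_1\wedge\theta\rangle\oplus C_1,
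\]
with the last summand generated by $\la_{q_2}(e_2)e_1$. In the exact sequence
\[
0\to\pi_3^s(K_1)\otimes C_2\to\pi_4^s(K_1\wedge M)\to\pi_2^s(K_1)=\Z/2\to0,
\]
the element $e_1\wedge\theta$ maps to the generator $\eta e_1$. It remains to show
that $2(e_1\wedge\theta)=0$. We have $2\theta=\epsilon\eta^2e_2$ for some
$\epsilon\in\{0,1\}$. In $\pi_3^s(K_2)$ the class $\theta$ equals
$\mp q_2\la_{q_2}(e_2)$, so $\epsilon=0$ for $q_2\ge4$ by \eqref{order}. If
$q_2=2$, then $\eta^2e_1=4\la_2(e_1)$ vanishes in $\pi_3^s(K_1)\otimes C_2$.

\medskip\noindent\textbf{Case IV.} $k=3$.
All monomials are multiples of $w=e_1^2e_2e_3=\eta e_1e_2e_3$. In $P_4$ we have
$w=0$ for odd $p$, and also for $q_3=2$, when $w=2\la_2(e_1|e_2)e_3$. By
\eqref{formal}, the element $z=\la_{q_3}(e_1|e_3)e_2$ satisfies
$q_1z=\binom{q_1}2\binom{q_3}2w=0$. Relation \eqref{jac} with $n=q_3$ eliminates
$\la_{q_3}(e_2|e_3)e_1$. So there is an epimorphism
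\[
(P_3(C_1|C_2)\otimes C_3)\oplus\Z/q_1\to P_4(C_1|C_2|C_3),
\]
which sends the generator of $\Z/q_1$ to $z$. By \eqref{values2}, its source has
order $2q_1^2$ if $p=2<q_3$, and order $q_1^2$ otherwise.

Put $Y=K_1\wedge K_2\wedge K_3$. It has one $3$-cell, and three $4$-cells
$\xi_1,\xi_2,\xi_3$, where $\partial\xi_i$ is $q_i$ times the $3$-cell. The
$4$-cycles have the basis $\xi_2-(q_2/q_1)\xi_1$, $\xi_3-(q_3/q_1)\xi_1$, and the
boundaries are $q_1$ times the cycles. Up to units, these basis elements are the
Hurewicz images of $\la_{q_2}(e_1|e_2)e_3$ and $z$. By \eqref{wh}, our map to
$\pi_4^s(Y)$ is therefore onto, and $\pi_4^s(Y)/\langle w\rangle=(\Z/q_1)^2$.

It remains to see that $w\ne0$ in $\pi_4^s(Y)$ when $p=2<q_3$. Let $u_i$ generate
$H^1(K_i;\Z/2)$. Then $u_3^2=0$, so
\[
Sq^2(u_1u_2u_3)=u_1^2u_2^2u_3=Sq^1(u_1u_2^2u_3).
\]
This class vanishes on integral homology. Thus $w\ne0$ by \eqref{wh}.

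\medskip\noindent\textbf{Case V.} $k\ge4$.
For $k=4$ the algebraic cross-effect is generated by $e_1e_2e_3e_4$. It is a
quotient of $C_1\otimes\dots\otimes C_4$, which is the topological cross-effect by
the Hurewicz theorem. For $k\ge5$ both vanish.

\medskip
Formulas \eqref{t2} and \eqref{t3} have been obtained along the way.
\end{proof}

\subsection{The unstable group}

\begin{theorem}\label{pi5}
Let $V=A\otimes B$. The formulas \eqref{rho} define a homomorphism $\rho$, and
there is a natural isomorphism
\[
\pi_5(\Sigma K_A\wedge K_B)\cong
\{(x,y)\in P_4(A|B)\oplus(V\otimes V)\mid y\text{ maps to }\rho(x)\text{ in }S^2V\}.
\]
For $B=A$ this group is $\pi_5(\Sigma K_A)$, and for $B=\Z$ it is
$\pi_5(\Sigma^2K_A)$.
\end{theorem}
\begin{proof}
The space $W=K_A\wedge K_B$ is simply connected and $H_2(W)=V$. By the Freudenthal
theorem and the EHP sequence \cite[Chapter XII]{W}, the stabilization
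\[
\sigma\colon\pi_5(\Sigma W)\to\pi_4^s(W)=P_4(A|B)
\]
is onto, and its kernel is generated by the Whitehead products of elements of
$\pi_3(\Sigma W)=V$. Since $S^3$ is an $H$-space, these products factor through
$\Lambda^2V$.

The James construction gives a natural decomposition
$H_4(\Omega\Sigma W)=H_4(W)\oplus(V\otimes V)$. Write $(h(\alpha),y(\alpha))$ for
the Hurewicz image of $\alpha\in\pi_4(\Omega\Sigma W)$. Then $h(\alpha)$ is the
Hurewicz image of $\sigma\alpha$, and $y([v,v'])=\pm(v\otimes v'-v'\otimes v)$.
The antisymmetrization $\Lambda^2V\to V\otimes V$ is injective, as one checks on
sums of cyclic groups, and its cokernel is $S^2V$. We obtain a natural map of
exact sequences
\[
\begin{array}{ccccccccc}
0&\to&\Lambda^2V&\to&\pi_5(\Sigma W)&\xrightarrow{\sigma}&P_4(A|B)&\to&0\\
&&\downarrow\cong&&\downarrow y&&\downarrow\rho'\\
0&\to&\Lambda^2V&\to&V\otimes V&\to&S^2V&\to&0.
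\end{array}
\]
Its right square is therefore a pullback. It suffices to show that $\rho'$ has the
values \eqref{rho}, up to one overall sign.

Hurewicz images are primitive. Hence the image of $\rho'(\sigma\alpha)$ under the
symmetrization $S^2V\to V\otimes V$ is minus the reduced diagonal of $h(\alpha)$.
Suppose that $V$ is free over $\Z$ or over $\Z/n$, and that $v\ne v'$ are basis
elements. Then the coefficient of $vv'$ in $\rho'(\sigma\alpha)$ is minus the
value on $h(\alpha)$ of the cup product of the classes dual to $v$ and $v'$. We
now treat each generator in its universal example.

The element $\rho'(aa'a''b)$ lies in a third cross-effect of $S^2(A\otimes B)$ in
the variable $A$, so it is zero. Similarly $\rho'(abb'b'')=0$.

For $aa'bb'$ take $A=B=\Z^2$. By cross-effects, its image is a combination of
$(a\otimes b)(a'\otimes b')$ and $(a\otimes b')(a'\otimes b)$. The two
coefficients are values of cup products on the $4$-torus, and are $\pm1$ with
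opposite signs. We fix the overall sign so that \eqref{rho} holds here. The
remaining values in \eqref{rho} have order at most $2$ and are not affected.

For $\la_n(a|b)a'$ take $A=\Z/n\oplus\Z$ and $B=\Z/n$. By cross-effects, its image
is a multiple of $(a\otimes b)(a'\otimes b)$. Let $u,u',u''$ be the classes in
$H^1(-;\Z/n)$ dual to $a,a',b$. We must evaluate $uu''u'u''$. The only term of
$\la_n(a|b)a'$ which contributes is $\Len(n)\times S^1$, with the fibre of
$\Len(n)$ mapped to $a+b$ and the circle mapped to $a'$. There $u=u''$, so the
value is $\pm\langle u^3,[\Len(n)]\rangle=\binom n2$.

For $\la_n(a)b$ take $A=\Z/n$ and $B=\Z$. Reducing $B$ modulo $n$ does not change
$S^2V$. After this reduction $\la_n(a)b=-\la_n(a|b)a$ by \eqref{two}, and the
previous case gives $\binom n2(a\otimes b)^2$.

The generators $\la_n(a|b)b'$ and $\la_n(b)a$ are symmetric to the last two. The
final assertion follows from \eqref{hopf}.
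\end{proof}

\subsection{Applications}

\begin{cor}\label{closed}
If $A=\bigoplus C_i$ is finitely generated, then
\begin{align*}
\pi_5(\Sigma K(A,1))\cong{}&\Lambda^2(A\otimes A)\oplus(\Lambda^2A)^{\otimes2}
\oplus(\Lambda^3A\otimes A)^{\oplus2}\\
&\oplus\bigoplus_{i,j}P_4(C_i|C_j)\oplus
\bigoplus_{i<j}\bigoplus_kP_4(C_i|C_j|C_k)^{\oplus2}.
\end{align*}
The cross-effects are symmetric in their arguments, and are given by \eqref{t2},
\eqref{t3}, \eqref{values} and \eqref{values2}.
\end{cor}
\begin{proof}
Since $V=A\otimes A$ is a sum of cyclic groups, $V\otimes V\to S^2V$ has a
section. So the sequence of Theorem \ref{D} splits. Now decompose $P_4(A|A)$ into
cross-effects. Those with four arguments add up to
$(\Lambda^2A)^{\otimes2}\oplus(\Lambda^3A\otimes A)^{\oplus2}$.
\end{proof}

For example,
$\pi_5(\Sigma K(\Z\oplus\Z/2,1))\cong(\Z/8)^2\oplus(\Z/4)^2\oplus(\Z/2)^{12}$.

\begin{remark}
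For $r\ge2$, formula \eqref{t3} gives
\[
\pi_5(\Sigma K_{\Z/2}\wedge K_{\Z/2}\wedge K_{\Z/2^r})\cong\Z/4\oplus\Z/2.
\]
Both the statement and the proof of \cite[Proposition 4.6]{MW} give an elementary
$2$-group here. The element of order $4$ is $\la_2(e_1|e_2)e_3$.
\end{remark}

\section{Arbitrary Groups and Large Primes}

\subsection{Arbitrary groups}
Let $G$ be any group and $A=G_{ab}$. Define homomorphisms
$\alpha,\beta\colon G\times A\to A$ by $\alpha(g,a)=a$ and $\beta(g,a)=\bar g+a$.

\begin{theorem}\label{allG}
There is a natural exact sequence
\[
0\to\pi_4(\Sigma K(G,1))\to\pi_3^s(K(G\times A,1))
\xrightarrow{(\alpha_*,\beta_*)}P_3(A)\oplus P_3(A).
\]
After inverting $2$, the group $\pi_4(\Sigma K(G,1))$ is the kernel of
$(\alpha_*,\beta_*)\colon H_3(G\times A)\to H_3(A)^{\oplus2}$.
\end{theorem}
\begin{proof}
Put $X=K(G,1)$. The map $X\to K_A$ is adjoint to a map $\Sigma X\to K(A,2)$ which
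is an isomorphism on $\pi_2$. Its homotopy fibre $Y$ is $2$-connected, so
$\pi_4(\Sigma X)=\pi_4(Y)=\pi_4^s(Y)$.

The space $Y$ is the principal $K_A$-bundle over $\Sigma X$ with clutching
function $X\to K_A$. So it is the homotopy pushout of the maps
$\alpha,\beta\colon X\times K_A\to K_A$. The Mayer--Vietoris sequence reads
\[
\pi_4^s(X\times K_A)\to\pi_4^s(K_A)^{\oplus2}\to\pi_4^s(Y)\to
\pi_3^s(X\times K_A)\to\pi_3^s(K_A)^{\oplus2}.
\]
We claim that the first map $(\alpha_*,\beta_*)$ is onto. Its image contains the
diagonal, which comes from $*\times K_A$. For $a\in\pi_1^s(X)=A$ and
$x\in\pi_3^s(K_{A+})$, the external product $a\times x$ maps to $(0,ax)$. By
Theorem \ref{st4} the elements $ax$ generate $\pi_4^s(K_A)$, which proves the
claim and the exact sequence. Finally, $\pi_3^s$ and $H_3$ of a connected space
agree after inverting $2$.
\end{proof}

\subsection{Large primes}
For a free abelian group $F$, the Hopf algebra $H_*(\Omega\Sigma K_F)$ is the
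tensor algebra on $\bigoplus_{j\ge1}\Lambda^jF$, with the coproduct induced by
that of the exterior algebra. Let $\mathcal L_w(F)$ be its group of primitive
elements of degree $w$. Let $L_i\mathcal L_w$ denote the Dold--Puppe derived
functors \cite{DP}. The proof below applies the standard device of letting scalars
act (compare \cite{Br}) to the spectral sequence of \cite[\S2.5]{MW}.

\begin{theorem}\label{tame}
Let $p$ be an odd prime and $2\le n<2p$. For every abelian group $A$ there is a
natural isomorphism
\[
\pi_n(\Sigma K(A,1))_{(p)}\cong\bigoplus_{n/2\le w<n}L_{n-1-w}\mathcal L_w(A)_{(p)}.
\]
The formula fails for $n=2p$.
\end{theorem}
\begin{proof}
Localize at $p$. For free $F$ the space $\Sigma K_F$ is a wedge of spheres. By the
Hilton--Milnor theorem, its loop space is a weak product of spaces $\Omega S^d$
with $d\ge2$. Both the homotopy groups and the primitives in homology are direct
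sums over these factors. By Serre's theorem, if $w+1<2p$, then $\pi_w(\Omega S^d)$
is $\Z_{(p)}$ for $w=d-1$, and for $w=2d-2$ with $d$ even, and is zero otherwise.
The Hurewicz map identifies these groups with the primitives. Thus
$\pi_{w+1}(\Sigma K_F)\cong\mathcal L_w(F)$ naturally for $w+1<2p$.

A free simplicial resolution $F_\bullet\to A$ gives the natural spectral sequence
\[
E^2_{i,j}=\pi_i\pi_j(\Sigma K_{F_\bullet})\Longrightarrow\pi_{i+j}(\Sigma K_A),
\]
and $E^2_{i,w+1}=L_i\mathcal L_w(A)$ for $w+1<2p$. This term vanishes for
$i\ge w$. Indeed, $A$ has a free resolution of length one, so $L_i$ of a functor
of degree at most $w$ vanishes for $i>w$ \cite[4.23]{DP}. The functor
$\mathcal L_w$ embeds in a sum of copies of $\otimes^w$, with cokernel of degree
at most $w$. Hence $L_w\mathcal L_w(A)$ embeds in a sum of copies of
$L_w{\otimes^w}(A)=0$.

Let $k$ be a primitive root modulo $p$. Multiplication by $k$ on $F_\bullet$ acts
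on $L_i\mathcal L_w(A)$ as $k^w$. Consider a nonzero differential $d^r$ which
begins or ends in total degree $n$. Its source $E^r_{i,w+1}$ has total degree at
most $2p$, and both its source and its target lie in rows identified above. It
raises $w$ by $r-1$ and commutes with $k$, so $p-1$ divides $r-1$. Then
$i\ge r\ge p$ and $w>i$, whence $i+w+1>2p$. This is a contradiction, so there is
no such differential.

Thus $\pi_n(\Sigma K_A)$ has a natural filtration whose quotients are the stated
summands. There are at most $p-1$ consecutive values of $w$, so the eigenvalues
$k^w$ are distinct modulo $p$. The eigenspaces of $k$ split the filtration
naturally.

For $A=\Z$ and $n=2p$ the right-hand side is zero, while
$\pi_{2p}(S^2)_{(p)}=\Z/p$.
\end{proof}

\end{document}
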